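\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\colors}{Col}
\DeclareMathOperator{\id}{id}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\newcommand{\cyc}{\mathbf{Cyc}}
\newcommand{\cycne}{\mathbf{Cyc}^{\uparrow}}
\newcommand{\sset}{\mathbf{sSet}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\comp}[2]{\circ_{#1}^{#2}}

\title{A direct construction of Dwyer--Kan model structures for cyclic operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Drummond-Cole and Hackney that positive colored cyclic operads in simplicial sets carry a Dwyer--Kan model structure.
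The proof makes no use of operads or their homotopy theory.
It rests on an explicit description of the result of attaching a free category with two objects to a cyclic operad.
This description also covers the empty profile, so the same proof gives the model structure on all simplicial cyclic operads that these authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}
We set out to do two things:
\begin{enumerate}
\item to give a simpler proof of the main theorem of \cite{DCH21}, which provides model structures on simplicial cyclic operads, and
\item to show that this proof does not need the positivity assumption made there.
\end{enumerate}
Both are accomplished in Theorem~\ref{main theorem}.
Some background and the idea of the argument come first.

\subsection*{Dwyer--Kan structures}
Bergner \cite{Ber07} constructed a model structure on simplicial categories whose weak equivalences are the Dwyer--Kan equivalences.
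Stanculescu \cite{Sta14}, Robertson \cite{Rob11}, and Cisinski and Moerdijk \cite{CM13} extended it to colored operads.
Drummond-Cole and Hackney \cite[Theorem 6.3]{DCH21} then treated colored cyclic operads.
They construct both a left and a right adjoint to the forgetful functor from cyclic operads to operads, and use a criterion from \cite{DCH19} to lift the model structure on operads along this functor.
The lifting itself is quick.
The work lies in the theorem for operads and in the two adjunctions, whose verification is long and is only sketched \cite[Propositions 3.4 and 3.5]{DCH21}.

Our proof needs none of these ingredients.
Apart from general facts on simplicial sets, locally presentable categories and model categories, it quotes two statements about simplicial \emph{categories}, which are recalled in Section~\ref{section intervals}.
Both are already used to construct the model structure on operads.
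We do not assume the existence of any model structure in which the set of objects or colors varies.

\subsection*{Attaching an interval}
The crux is to show that the homotopy type of a cyclic operad $P$ does not change when we attach an interval, that is, a cofibrant contractible simplicial category $H$ with objects $0$ and $1$.
We first attach the monoid $M=H(0,0)$, which is harmless by Quillen's path object argument.
We then attach the rest of $H$, and show that this creates no new operations among the old colors.

This two-step plan is not ours.
Stanculescu used it for operads \cite[Lemmas 3.6--3.9]{Sta14}, and his is the earlier argument closest to the present one; see also \cite{Rob11} and \cite[\S1]{CM13}.
For categories the second step goes back to Fritsch and Latch \cite[Proposition 5.2]{FL81}.
Stanculescu describes the second pushout by iterated coends and omits the lengthy check of the axioms.

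Our observation is that one may take $H$ to be free in each simplicial degree, and that the pushout then involves no quotients at all.
An operation in it is either a path in $H$ that avoids $0$, or an old operation with paths written on some of its entries (Lemma~\ref{lemma attaching}).
The axioms take a few lines to check, and no entry has to be singled out as an output, so the description suits cyclic operads.

\subsection*{The empty profile}
A cyclic operad $P$ has a space $P(\,\,)$ of operations with no entries, and is called positive if this space is a point.
The underlying operad forgets $P(\,\,)$, so the weak equivalences obtained in \cite{DCH21} ignore it.
Conjectures 6.6 and 6.7 of that paper predict a model structure whose weak equivalences take $P(\,\,)$ into account.
We know of no earlier proof of them.
Our argument treats all profiles alike, and proves both.

\subsection*{Organization}
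Section~\ref{section cyclic} fixes definitions.
Section~\ref{section attaching} contains the one construction of the paper, which takes place in sets.
Section~\ref{section intervals} states the quoted results on simplicial categories and applies the construction degreewise.
The main theorem is proved in Section~\ref{section model}.

\section{Colored cyclic operads}\label{section cyclic}

We index the entries of an operation by an arbitrary finite set, as in \cite[Definition A.2]{Mar16}.
This keeps reindexing out of the axioms.

\subsection{Definitions}
The ground category is $\set$ or $\sset$.

\begin{definition}\label{def cyclic}
A \emph{cyclic operad} $P$ consists of
\begin{itemize}
\item a set $\colors(P)$ of \emph{colors}, with an involution $c\mapsto c^\dagger$;
\item an object $P(\uc)$ of \emph{operations} for each \emph{profile}, that is, each function $\uc\colon S\to\colors(P)$ on a finite, possibly empty, set $S$ of \emph{entries}, depending functorially on color-preserving bijections of entries;
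\item \emph{identities} $\id_c\in P(c^\dagger,c)$; and
\item \emph{gluing} maps $\comp{s}{t}\colon P(\uc)\times P(\ud)\to P(\uc|_{S\setminus s}\amalg\ud|_{T\setminus t})$, for profiles $\uc$ on $S$ and $\ud$ on $T$ with $\uc(s)=\ud(t)^\dagger$.
\end{itemize}
Gluing is required to be natural in bijections of entries, commutative ($p\comp{s}{t}q=q\comp{t}{s}p$), and associative:
\[
(p\comp{s}{t}q)\comp{u}{v}r=p\comp{s}{t}(q\comp{u}{v}r)\qquad\text{for distinct entries $t,u$ of $q$.}
\]
Gluing on an identity leaves an operation unchanged, and exchanging the entries of $\id_c$ gives $\id_{c^\dagger}$.
A morphism $f\colon P\to Q$ is an involutive map of colors together with maps $P(\uc)\to Q(f\uc)$ that preserve all of this structure.
\end{definition}

Restricting to the sets of entries $\{0,\dots,n\}$, $n\geq-1$, gives \cite[Definition 2.3]{DCH21}.
Axioms C.1--C.4 there are commutativity, associativity, naturality and the identity axiom, written out for a particular numbering of the entries of $p\comp{s}{t}q$.
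The axioms imply that several gluings arranged along a tree may be carried out in any order.

We write $\cyc$ for the category of cyclic operads in $\sset$, and $\cycne$ for the full subcategory of \emph{positive} ones, those with $P(\,\,)=*$.
An operation without entries cannot be glued to anything, so collapsing $P(\,\,)$ to a point gives a cyclic operad $GP$.
The functor $G$ is left adjoint to the inclusion $\cycne\subset\cyc$.

The \emph{underlying category} $UP$ has the colors as objects, and $UP(c,d)=P(d^\dagger,c)$.
We call the first of these two entries the \emph{output} and the second the \emph{input}; the composite $gh$ glues the input of $g$ to the output of $h$.
Put $[P]=\pi_0UP$.
Exchanging input and output is an isomorphism $(UP)^{op}\to UP$ acting on objects by $\dagger$.
In particular, if $c\cong d$ in $[P]$, then $c^\dagger\cong d^\dagger$.

\subsection{Limits and colimits}\label{ss colimits}
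Simplicial cyclic operads are the models of a finitary essentially algebraic theory, with one sort for colors and one for the $k$-simplices of operations with $n$ entries, for each $k$ and $n$.
Hence $\cyc$ is locally presentable \cite[Theorem 3.36]{AR94}, and limits and filtered colimits are computed sort by sort.
The same goes for $\cycne$, and for cyclic operads in $\set$.
In particular, we may define objects by generators and relations.
So $U$ has a left adjoint $L$, and for $n\geq0$ and $K\in\sset$ there is a cyclic operad $C_n[K]$ such that a map $C_n[K]\to P$ is a profile $\uc=c_1,\dots,c_n$ of $P$ together with a map $K\to P(\uc)$.

Given functors $UP\leftarrow D\to E$, we abbreviate the pushout $P\amalg_{LD}LE$ to $P\amalg_DE$.
A map from it to $Z$ is a map $P\to Z$ and a functor $E\to UZ$ that agree on $D$.
These pushouts are computed degreewise:
\begin{equation}\label{eq degreewise}
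(P\amalg_DE)_k=P_k\amalg_{D_k}E_k.
\end{equation}
Indeed, $X\mapsto X_k$ and its right adjoint $\set\to\sset$ both preserve products.
They therefore induce adjunctions on cyclic operads and on categories, compatibly with $U$, and so the two sides of \eqref{eq degreewise} have the same universal property.

\section{Attaching a free category}\label{section attaching}

Everything in this section takes place in $\set$.
We regard a monoid as a category whose only object is $0$.

\begin{lemma}\label{lemma attaching}
Let $H$ be the free category on a directed graph with vertices $0$ and $1$, and let $M=H(0,0)$.
Let $P$ be a cyclic operad and $\varphi\colon M\to UP$ a functor.
Then $P\amalg_MH$ has just two new colors, the image $y$ of $1$ and its dual $y^\dagger$, and
$P(\uc)\to(P\amalg_MH)(\uc)$
is a bijection for every profile $\uc$ of $P$.
\end{lemma}

\begin{proof}
Put $x=\varphi(0)$.
Morphisms of $H$ are paths, which we compose from right to left.
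Let $N\subset H(1,1)$ be the monoid of paths that avoid $0$, and let
\[
A=\{en \mid n\in N,\ e\text{ an edge }1\to0\},\qquad
B=\{ne \mid n\in N,\ e\text{ an edge }0\to1\}.
\]
Then $AN\subset A$ and $NB\subset B$, and $M$ is generated by $AB$ and the edges $0\to0$.

\emph{The construction.}
We define a cyclic operad $Q$ with colors $\colors(P)\amalg\{y,y^\dagger\}$ and two kinds of operations.
The \emph{labeled operations} with profile $\ud$ are the elements of
\[
P(\rho\ud)\times A^{\ud^{-1}(y)}\times B^{\ud^{-1}(y^\dagger)},
\]
where $\rho$ replaces $y$ by $x$ and $y^\dagger$ by $x^\dagger$.
Thus each entry of color $y$ carries a label $a\in A$, and each entry of color $y^\dagger$ carries a label $b\in B$.
Bijections move the labels along with the entries.
In addition, each $n\in N$ is an operation, with an input of color $y$ and an output of color $y^\dagger$.
The identities are those of $P$ and the empty path in $N$.
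Gluing is given by the following rules, in which all labels not mentioned are kept.
\begin{enumerate}[label=(G\arabic*)]
\item To glue labeled operations along old colors, glue them in $P$.
\item To glue labeled operations along entries with labels $a$ and $b$, glue them in $P$ with $\varphi(ab)$ inserted between them. Its output goes to the entry labeled $a$ and its input to the entry labeled $b$.
\item Gluing $n\in N$ to an entry with label $a$ or $b$ changes that label to $an$ or $nb$, respectively.
\item Gluing the input of $n\in N$ to the output of $n'\in N$ gives $nn'$.
\end{enumerate}

\emph{The axioms.}
The rules refer neither to the names of the entries nor to an order on the two operations, so gluing is natural and commutative.
The identity axiom follows from (G1), (G3) and (G4).
For associativity, let $p$ and $r$ be glued to distinct entries of $q$.
If $q$ is labeled, each of the two gluings reads or changes only the label at its own entry of $q$.
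So both orders give the same labels, and they glue the same chain of at most five operations of $P$.
If $q\in N$, say $p$ is glued to its output and $r$ to its input.
Then $p$ contributes a path $g$, which is its label or $p$ itself, and $r$ likewise contributes a path $h$.
The two orders give the same result because $(gq)h=g(qh)$.

By construction $P\subset Q$, and $Q(\uc)=P(\uc)$ for every profile $\uc$ of $P$.
It remains to show that $Q$ is the pushout.

\emph{The universal property.}
Since $H$ is free, we can define $\iota\colon H\to UQ$, with $\iota(0)=x$ and $\iota(1)=y$, on edges.
An edge $e\colon0\to0$ goes to $\varphi(e)$, and an edge $e\colon1\to1$ goes to $e\in N$.
An edge $e\colon 1\to0$ goes to $\id_x$ with its input labeled $e$, and an edge $e\colon0\to1$ goes to $\id_x$ with its output labeled $e$.
By (G3) and (G4), the same descriptions hold for all elements of $N$, $A$ and $B$.
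By (G2) we have $\iota(ab)=\varphi(ab)$, so $\iota$ extends $\varphi$.
By (G1), a labeled operation is obtained from its underlying operation in $P$ by gluing $\iota(\ell)$ to each entry that is to carry a label $\ell$.

Now let $f\colon P\to Z$ and $\theta\colon H\to UZ$ agree on $M$.
By the last sentence, there is only one candidate for an extension to $Q$.
It sends $y$ to $\theta(1)$ and $n$ to $\theta(n)$, and it sends a labeled operation with underlying operation $p$ to $f(p)$ with $\theta(\ell)$ glued to each entry labeled $\ell$.
This assignment is natural in bijections and preserves identities.
As gluings in $Z$ may be done in any order, it respects (G1); it respects (G2) because $\theta(a)\theta(b)=f\varphi(ab)$; and it respects (G3) and (G4) because $\theta$ is a functor.
It restricts to $f$ on $P$, and its composite with $\iota$ agrees with $\theta$ on edges, hence everywhere.
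\end{proof}

\begin{remark}
The proof allows $x=x^\dagger$, since the rules are stated in terms of the distinct colors $y$ and $y^\dagger$.
It also allows $\uc$ to be empty.
Rule (G2) is modeled on the multiplication in a Rees matrix semigroup \cite{Ree40}.
\end{remark}

\section{Intervals}\label{section intervals}

We now recall the two facts about simplicial categories that we need.
A map of simplicial categories or cyclic operads has a property \emph{locally} if each of its maps on spaces of morphisms or operations has that property.
A \emph{local fibration} is a map which is locally a Kan fibration.
A simplicial category $H$ is \emph{free} if each $H_k$ is free on a graph and the degeneracies send edges to edges.

\begin{theorem}[{Dwyer--Kan \cite[7.2 and 7.6]{DK80}}]\label{thm DK}
Simplicial categories with a fixed set of objects form a model category, with the local weak equivalences and the local fibrations as its weak equivalences and fibrations.
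The cofibrant objects are the retracts of the free ones.
\end{theorem}

An \emph{interval} is a simplicial category with objects $0$ and $1$ which is cofibrant in this sense, and whose four mapping spaces are weakly contractible and have countably many simplices.
There is only a set of intervals up to isomorphism.
A functor $g$ between ordinary categories is an \emph{isofibration} if every isomorphism with source $g(c)$ lifts to an isomorphism with source $c$.

\begin{theorem}[{Bergner \cite[Propositions 2.3 and 2.5]{Ber07}}]\label{thm Bergner}
A local fibration $g$ of simplicial categories has the right lifting property with respect to $\{0\}\to H$ for all intervals $H$ if and only if $\pi_0g$ is an isofibration.
\end{theorem}

Bergner states the last condition as a lifting property for vertices of mapping spaces rather than for their components.
For a local fibration the two are equivalent, by lifting paths.

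Part (1) of the next lemma is due to Stanculescu \cite[Lemma 3.7]{Sta14}, and we include its short proof.
For other enrichments, see \cite[Theorem 1.15]{BM13} and \cite[\S7]{Mur15}.

\begin{lemma}\label{lemma cofibrant}
Let $H$ be a cofibrant simplicial category with objects $0$ and $1$, and let $M=H(0,0)$.
\begin{enumerate}
\item The simplicial monoid $M$ is cofibrant.
\item For each $P\in\cyc$ and each functor $\{0\}\to UP$, the map
$P\amalg_{\{0\}}M\to P\amalg_{\{0\}}H$
is locally an isomorphism, and the only colors it can miss are the image of $1$ and its dual.
\end{enumerate}
\end{lemma}

\begin{proof}
Both assertions pass from $H$ to its retracts, so by Theorem~\ref{thm DK} we may assume that $H$ is free.
Then $M_k$ is the free monoid on the nonempty paths in $H_k$ from $0$ to $0$ that do not visit $0$ in between.
Degeneracies preserve such paths, so $M$ is free, which gives (1).
For (2), put $P'=P\amalg_{\{0\}}M$, so that the map in question is $P'\to P'\amalg_MH$.
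By \eqref{eq degreewise}, Lemma~\ref{lemma attaching} applies to it in each degree.
\end{proof}

\section{The model structures}\label{section model}

We begin with the classes of maps, which are those of \cite[Definition 6.1]{DCH21}.
Local conditions include the empty profile.

\begin{definition}
A map $f$ in $\cyc$ is a \emph{Dwyer--Kan equivalence} if it is locally a weak equivalence and $[f]$ is an equivalence of categories.
It is an \emph{isofibration} if it is a local fibration and $[f]$ is an isofibration.
It is a \emph{positive} Dwyer--Kan equivalence or isofibration if $Gf$ has the corresponding property; this amounts to dropping the condition at the empty profile.
\end{definition}

If $f$ is locally a weak equivalence then $[f]$ is fully faithful, so only essential surjectivity has to be checked.

\begin{lemma}\label{lemma closure}
Dwyer--Kan equivalences satisfy two-out-of-three and are closed under retracts and transfinite composition.
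\end{lemma}

\begin{proof}
Weak equivalences of simplicial sets and equivalences of categories have these properties, and filtered colimits in $\cyc$ are computed on colors and operations.
Only one point does not follow at once: if $f\colon P\to Q$ and $gf$ are Dwyer--Kan equivalences, we need $g$ to be a weak equivalence at every profile of $Q$, and not just at those coming from $P$.
Gluing makes $Q(\uc)$ a contravariant simplicial functor on $UQ$ in each entry.
So an isomorphism in $[Q]$ between two choices of color for one entry induces a homotopy equivalence of spaces of operations, compatibly with $g$.
Since $[f]$ is essentially surjective, finitely many such changes turn any profile of $Q$ into one coming from $P$.
\end{proof}

The next lemma is Quillen's path object argument \cite[II.4]{Qui67}, which was applied to colored operads in \cite[Theorem 2.1]{BM07}.

\begin{lemma}\label{lemma path}
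If $i\colon P\to Q$ has the left lifting property with respect to all local fibrations in $\cyc$, then it is a Dwyer--Kan equivalence.
\end{lemma}

\begin{proof}
The functors $T=\operatorname{Ex}^\infty$ and $(-)^{\Delta^1}$ preserve finite products, so they act on cyclic operads, leaving the colors unchanged.
The natural map $\eta\colon\id\to T$ is locally a weak equivalence.
Since $TP\to*$ is a local fibration, there is a map $r\colon Q\to TP$ with $ri=\eta_P$.
Consider the square
\[
\begin{tikzcd}[column sep=huge]
P \arrow[r] \arrow[d, "i"'] & (TQ)^{\Delta^1} \arrow[d] \\
Q \arrow[r, "{(\eta_Q,\ Ti\circ r)}"'] \arrow[ur, dashed] & TQ\times TQ,
\end{tikzcd}
\]
whose top map is the constant homotopy at $\eta_Qi$.
The right-hand map is a local fibration, so a lift exists.
That map is the diagonal on colors, so $i$ and $r$ are mutually inverse on colors.
For each profile $\uc$ of $P$ we now have maps
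\[
P(\uc)\xrightarrow{\ i\ }Q(i\uc)\xrightarrow{\ r\ }TP(\uc)\xrightarrow{\ Ti\ }TQ(i\uc).
\]
The first two compose to $\eta_P$, and the last two compose to a map homotopic to $\eta_Q$.
Hence $r$ is invertible in the homotopy category of simplicial sets, and so is $i$.
\end{proof}

\begin{proposition}\label{prop interval}
For every interval $H$, every $P\in\cyc$ and every functor $\{0\}\to UP$, the map $P\to P\amalg_{\{0\}}H$ is a Dwyer--Kan equivalence.
\end{proposition}

\begin{proof}
Put $M=H(0,0)$ and factor the map as
\[
P\longrightarrow P\amalg_{\{0\}}M\longrightarrow P\amalg_{\{0\}}H=Q.
\]
The monoid $M$ is weakly contractible, and it is cofibrant by Lemma~\ref{lemma cofibrant}(1).
So $\{0\}\to M$ is a trivial cofibration of simplicial monoids.
A local fibration in $\cyc$ induces fibrations on endomorphism monoids, so $L\{0\}\to LM$ has the left lifting property with respect to local fibrations.
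Its pushout, the first map above, is therefore a Dwyer--Kan equivalence by Lemma~\ref{lemma path}.

The second map is locally an isomorphism by Lemma~\ref{lemma cofibrant}(2).
Let $x$ and $y$ be the images of $0$ and $1$ in $Q$.
Since $0\cong1$ in $\pi_0H$, we have $y\cong x$ and hence $y^\dagger\cong x^\dagger$ in $[Q]$.
Thus the second map is essentially surjective as well.
\end{proof}

Proposition~\ref{prop interval} is Conjecture 6.7 of \cite{DCH21}.
In the following theorem, parts (2) and (3) together are their Theorem 6.3, and part (1) is their Conjecture 6.6.

\begin{theorem}\label{main theorem}
There are cofibrantly generated model structures on
\begin{enumerate}
\item $\cyc$, with the Dwyer--Kan equivalences as weak equivalences and the isofibrations as fibrations;
\item $\cyc$, with the positive Dwyer--Kan equivalences as weak equivalences and the positive isofibrations as fibrations; and
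\item $\cycne$, with the Dwyer--Kan equivalences as weak equivalences and the isofibrations as fibrations.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the recognition theorem \cite[Theorem 2.1.19]{Hov99} in the following form.
In a locally presentable category, let $W$ be a class of maps which contains the identities, satisfies two-out-of-three and is closed under retracts.
Let $I$ and $J$ be sets of maps, and write $I\text{-inj}$ and $J\text{-inj}$ for the classes of maps with the right lifting property with respect to them.
Suppose that
\begin{enumerate}[label=(\alph*)]
\item $I\text{-inj}=W\cap J\text{-inj}$, and
\item transfinite composites of pushouts of maps in $J$ belong to $W$.
\end{enumerate}
Then there is a cofibrantly generated model structure with weak equivalences $W$ and fibrations $J\text{-inj}$.
In all three cases the hypotheses on $W$ hold by Lemma~\ref{lemma closure}.

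For (1), take
\begin{align*}
I&=\{\varnothing\to L\{0\}\}\cup\{C_n[\partial\Delta^k]\to C_n[\Delta^k]\},\\
J&=\{L\{0\}\to LH\}\cup\{C_n[\Lambda^k_j]\to C_n[\Delta^k]\},
\end{align*}
where $n\geq0$, all boundary and horn inclusions occur, and $H$ runs over the intervals up to isomorphism.
By adjunction and Theorem~\ref{thm Bergner}, $J\text{-inj}$ is the class of isofibrations.
The class $I\text{-inj}$ consists of the maps which are locally trivial fibrations and are surjective on colors.
An equivalence of categories is an isofibration exactly when it is surjective on objects, so (a) holds.
Pushouts of the maps $L\{0\}\to LH$ are Dwyer--Kan equivalences by Proposition~\ref{prop interval}.
Pushouts of the other maps in $J$ have the left lifting property with respect to local fibrations, so they are Dwyer--Kan equivalences by Lemma~\ref{lemma path}.
Now (b) follows from Lemma~\ref{lemma closure}.

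For (2), delete the maps with $n=0$ from $I$ and $J$.
This removes the conditions at the empty profile, so (a) holds as before.
Condition (b) follows from case (1), since $J$ has become smaller and $W$ larger.

For (3), use $GI$ and $GJ$.
By adjunction, a map in $\cycne$ lifts against $Gj$ exactly when it lifts against $j$, so (a) follows from case (1).
A pushout of $Gj$ in $\cycne$ is obtained by applying $G$ to a pushout of $j$ in $\cyc$.
Since $G$ preserves Dwyer--Kan equivalences, (b) follows from case (1) and Lemma~\ref{lemma closure}.
\end{proof}

\subsection{Future directions}
Our argument works one simplicial degree at a time.
It therefore does not give the version for other ground categories in \cite[Theorem 6.4]{DCH21}, which assumes a model structure on enriched operads and lifts it.

Doherty and Hackney \cite{DH25} have shown that the model structure on $\cycne$ is Quillen equivalent to model structures on cyclic dendroidal sets and spaces.
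Their trees are required to have nonempty boundary.
It is natural to ask whether allowing trees with empty boundary gives dendroidal models for the structure in Theorem~\ref{main theorem}(1).

\begin{thebibliography}{DCH21}

\bibitem[AR94]{AR94}
J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem[Ber07]{Ber07}
J.~E.~Bergner, \emph{A model category structure on the category of simplicial categories}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2043--2058.

\bibitem[BM07]{BM07}
C.~Berger and I.~Moerdijk, \emph{Resolution of coloured operads and rectification of homotopy algebras}, Contemp. Math. \textbf{431} (2007), 31--58.

\bibitem[BM13]{BM13}
C.~Berger and I.~Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. \textbf{64} (2013), 805--846.

\bibitem[CM13]{CM13}
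D.-C.~Cisinski and I.~Moerdijk, \emph{Dendroidal sets and simplicial operads}, J. Topol. \textbf{6} (2013), 705--756.

\bibitem[DCH19]{DCH19}
G.~C.~Drummond-Cole and P.~Hackney, \emph{A criterion for existence of right-induced model structures}, Bull. Lond. Math. Soc. \textbf{51} (2019), 309--326.

\bibitem[DCH21]{DCH21}
G.~C.~Drummond-Cole and P.~Hackney, \emph{Dwyer--Kan homotopy theory for cyclic operads}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 29--58; arXiv:1809.06322.

\bibitem[DH25]{DH25}
B.~Doherty and P.~Hackney, \emph{Models for cyclic infinity operads}, arXiv:2506.15622.

\bibitem[DK80]{DK80}
W.~G.~Dwyer and D.~M.~Kan, \emph{Simplicial localizations of categories}, J. Pure Appl. Algebra \textbf{17} (1980), 267--284.

\bibitem[FL81]{FL81}
R.~Fritsch and D.~M.~Latch, \emph{Homotopy inverses for nerve}, Math. Z. \textbf{177} (1981), 147--179.

\bibitem[Hov99]{Hov99}
M.~Hovey, \emph{Model categories}, Math. Surveys Monogr. 63, American Mathematical Society, 1999.

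\bibitem[Mar16]{Mar16}
M.~Markl, \emph{Modular envelopes, OSFT and nonsymmetric (non-$\Sigma$) modular operads}, J. Noncommut. Geom. \textbf{10} (2016), 775--809.

\bibitem[Mur15]{Mur15}
F.~Muro, \emph{Dwyer--Kan homotopy theory of enriched categories}, J. Topol. \textbf{8} (2015), 377--413.

\bibitem[Qui67]{Qui67}
D.~G.~Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[Ree40]{Ree40}
D.~Rees, \emph{On semi-groups}, Proc. Cambridge Philos. Soc. \textbf{36} (1940), 387--400.

\bibitem[Rob11]{Rob11}
M.~Robertson, \emph{The homotopy theory of simplicially enriched multicategories}, arXiv:1111.4146.

\bibitem[Sta14]{Sta14}
A.~E.~Stanculescu, \emph{A model category structure on the category of simplicial multicategories}, Appl. Categ. Structures \textbf{22} (2014), 1--11. Numbering follows arXiv:0805.2611.

\end{thebibliography}

\end{document}
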